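\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\renewcommand{\L}{\mathrm{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Bi-parameter fiber-wise multiplier operators]{A short proof of boundedness of some bi-parameter fiber-wise multiplier operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\L^p$ estimates of Bernicot and Durcik for the bi-parameter twisted paraproduct. It rests on the fact that a bounded bilinear multiplier stays bounded when it is multiplied by a Coifman-Meyer symbol. We also reprove, by a heat flow computation, the one-parameter estimate of Kova\v{c} on which both arguments depend.
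\end{abstract}

\maketitle

\section{Introduction}
To a bounded function $\sigma$ on $\R^2\times\R^2$ one associates the bilinear operator
\[
\Pi_\sigma(F_1,F_2)(x)=\int_{\R^4}\widehat{F_1}(\xi)\widehat{F_2}(\eta)\sigma(\xi,\eta)e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\, d\eta,
\]
acting on Schwartz functions on the plane. Given exponents
\begin{equation}\label{range}
1<p_1,p_2,p_3'<\infty,\qquad \frac1{p_1}+\frac1{p_2}=\frac1{p_3'},
\end{equation}
we write $\|\sigma\|_\M$ for its norm from $\L^{p_1}\times\L^{p_2}$ to $\L^{p_3'}$. Fix an integer $N\geq 10$, and call a smooth function $m$ on $\R^d\setminus\{0\}$ a \emph{standard symbol} if
\[
|\partial^\nu m(\zeta)|\leq C|\zeta|^{-|\nu|}\qquad\text{for } |\nu|\leq N.
\]
By a theorem of Coifman and Meyer \cite{CM}, every standard symbol $\sigma$ on $\R^4$ has $\|\sigma\|_\M<\infty$.

In the bi-parameter theory the symbol may be singular along two planes. Muscalu, Pipher, Tao, and Thiele \cite{MPTT} treated the planes $\xi_1=\eta_1=0$ and $\xi_2=\eta_2=0$. Bernicot and Durcik \cite{BD} studied the twisted position $u=0$ and $v=0$, where here and below
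\[
u=(\xi_1,\eta_2),\qquad v=(\xi_2,\eta_1).
\]
Our purpose is to simplify the proof of their main theorem, which we now recall.

For $i=1,2$ and $k\in\Z$, take smooth functions $\varphi_{i,k},\psi_{i,k}$ supported in $[-2^{k+1},2^{k+1}]$, whose derivatives of order $j$ are bounded by $2^{-jk}$ for $0\leq j\leq N$. Assume that $\psi_{i,k}=0$ on $[-2^{k-100},2^{k-100}]$. Denote the Fourier multipliers with symbols $\varphi_{i,k},\psi_{i,k}$ by $P_{i,k},Q_{i,k}$, and let a superscript indicate the variable in which they act. Set
\begin{align*}
T_1(F_1,F_2)&=\sum_{k\leq l}(Q^{(1)}_{1,k}P^{(2)}_{2,l}F_1)\,(Q^{(1)}_{2,l}P^{(2)}_{1,k}F_2),\\
T_2(F_1,F_2)&=\sum_{k\leq l}(P^{(1)}_{1,k}P^{(2)}_{2,l}F_1)\,(Q^{(1)}_{2,l}Q^{(2)}_{1,k}F_2).
\end{align*}

\begin{theorem}[{\cite[Theorem 1]{BD}}]\label{thm:main}
Assume \eqref{range} and $p_3'<2$. Then $T_1$ and $T_2$ map $\L^{p_1}(\R^2)\times\L^{p_2}(\R^2)$ to $\L^{p_3'}(\R^2)$, with bounds depending only on the exponents.
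\end{theorem}

The same argument covers symbols of tensor type directly.

\begin{corollary}[{\cite[Corollary 2]{BD}}]\label{cor}
For the same exponents, $\|m_1(u)m_2(v)\|_\M<\infty$ whenever $m_1,m_2$ are standard symbols on $\R^2$.
\end{corollary}

Both the original proof and ours start from the one-parameter twisted paraproduct.

\begin{theorem}[Kova\v{c} \cite{Kov}, Bernicot \cite{Ber}]\label{thm:one}
For the same exponents, $\|m(u)\|_\M\lesssim 1$ for every standard symbol $m$ on $\R^2$.
\end{theorem}

The proof in \cite{BD} takes $T_1$ and $T_2$ in turn. It separates nearby scales, localizes the output in frequency, writes $P_{2,l}$ as a multiple of the identity plus an error, and removes the constraint on $(k,l)$ from both resulting terms. The pieces are estimated by square functions, maximal functions, and two vector-valued extensions of Theorem \ref{thm:one}. One extension comes from the Marcinkiewicz-Zygmund inequality and the other from a theorem of Grafakos and Martell \cite{GM}. We replace all of these steps by the following fact, whose proof needs only Mikhlin's theorem.

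\begin{proposition}\label{prop}
Assume \eqref{range}, and let $\tau$ be a standard symbol on $\R^4$. Then
$\|\sigma\tau\|_\M\lesssim\|\sigma\|_\M$ for every bounded function $\sigma$.
\end{proposition}

Theorem \ref{thm:main} follows because the symbols of $T_1$ and $T_2$ have the form $m(u)\tau_1+\tau_2$ with $m,\tau_1,\tau_2$ standard. The details are in Section \ref{sec:two}. For a reader who quotes Theorem \ref{thm:one}, as \cite{BD} does, that section is the entire proof.

So that nothing is left inside this citation, Section \ref{sec:one} derives Theorem \ref{thm:one} from textbook results. Kova\v{c} proves it by estimating a dyadic model on trees, summing over the trees, and transferring to the continuous setting; a variant for anisotropic symbols is in \cite{CDR}. Here these steps give way to one differential inequality: powers of a Gaussian box norm are subsolutions of the heat equation.

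Several ideas are borrowed. That the frequency of the output should be exploited is the key observation of \cite{BD}. Fourier expansion of the dyadic pieces of a symbol goes back to \cite{CM}, and we decouple the pieces by the usual randomization. Splitting a product of two symbols according to their relative scales is familiar from flag paraproducts \cite{Mus}. We know no reference for Proposition \ref{prop}, but it may be folklore. In Section \ref{sec:one}, the box norm, its positivity in both directions, and the symmetry between the inputs come from \cite{Kov}. Parts of a twisted symbol are moved onto the inputs in \cite{Kov,LS}. The use of Gaussians is due to Durcik \cite{Dur}, and the fiber-wise Calder\'on-Zygmund decomposition to Bernicot \cite{Ber}. Taking fractional powers imitates the classical estimate for the $g$-function \cite[Ch.~IV, \S2]{St1}. Matrix energies with Gaussian weights also appear in the recent work on the triangular Hilbert transform \cite{OAI,LLWW}, whose results we do not use.

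\medskip
\noindent{\bf Notation.}
The constants implicit in $\lesssim$ and $\sim$ may depend on the exponents and on the constants in the hypotheses. We fix a smooth function $\vartheta$, supported in $1/2\leq|\zeta|\leq2$, with $\sum_{l\in\Z}\vartheta(2^{-l}\zeta)=1$ for $\zeta\neq0$. Its dimension will be clear from the context.

\section{The bi-parameter operators}\label{sec:two}

For a smooth function $a$ on $\R^d\setminus\{0\}$, $d\in\{1,2\}$, put
\[
[a]=\max_{|\nu|\leq2}\ \sup_{\zeta\neq0}|\zeta|^{|\nu|}|\partial^\nu a(\zeta)|.
\]
Mikhlin's theorem \cite[Ch.~IV, \S3]{St1} says that the linear multiplier with symbol $a$ has norm $\lesssim[a]$ on $\L^p(\R^d)$ for $1<p<\infty$. Applying it to an input or to the output of $\Pi_\sigma$ gives
\begin{equation}\label{mikhlin}
\|a(\zeta)\sigma\|_\M\lesssim[a]\,\|\sigma\|_\M\qquad\text{if $\zeta$ is one of }\ \xi,\ \eta,\ \xi+\eta,\ \xi_1,\ \eta_2.
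\end{equation}
(By smooth truncation and Fatou's lemma, $\|\cdot\|_\M$ may be computed on Schwartz functions whose Fourier transforms are compactly supported off the axes. These multipliers preserve that class.)

\subsection{Multiplication by a standard symbol}

\begin{lemma}\label{lem:sep}
Let $d\in\{1,2\}$, and let $\tau(\alpha,\beta)$ be a standard symbol on $\R^d\times\R^d$ supported where $|\alpha|\sim|\beta|$. Then there is a representation
\[
\tau(\alpha,\beta)=\int a_\omega(\alpha)\,b_\omega(\beta)\,d\omega\qquad\text{with}\qquad\int[a_\omega]\,[b_\omega]\,d\omega\lesssim1.
\]
Only derivatives of $\tau$ up to order $9$ are needed.
\end{lemma}

\begin{proof}
The functions $\tau_l(\alpha,\beta)=\vartheta(\alpha)\tau(2^l\alpha,2^l\beta)$ are uniformly bounded in $C^9$ and supported in $K\times K$ for a fixed compact set $K\subset\R^d\setminus\{0\}$. Hence $|\widehat{\tau_l}(x,y)|\lesssim(1+|x|+|y|)^{-9}$. Take $\phi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $K$, and write $\phi_x(\alpha)=\phi(\alpha)e^{2\pi ix\cdot\alpha}$. By Fourier inversion,
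\[
\tau(\alpha,\beta)=\sum_l\tau_l(2^{-l}\alpha,2^{-l}\beta)
=\int_{\R^{2d}}\sum_l\widehat{\tau_l}(x,y)\,\phi_x(2^{-l}\alpha)\,\phi_y(2^{-l}\beta)\,dx\,dy.
\]
For $\omega=(x,y,z)\in\R^d\times\R^d\times[0,1]$ set
\[
a_\omega(\alpha)=\sum_le^{2\pi ilz}\,\widehat{\tau_l}(x,y)\,\phi_x(2^{-l}\alpha),\qquad
b_\omega(\beta)=\sum_le^{-2\pi ilz}\phi_y(2^{-l}\beta).
\]
At each point these sums have boundedly many non-zero terms. Orthogonality in $z$ gives the representation, and $[a_\omega][b_\omega]\lesssim(1+|x|+|y|)^{-5}$ is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The two largest of $|\xi|,|\eta|,|\xi+\eta|$ are within a factor $2$ of each other. By a smooth partition of unity on the unit sphere of $\R^4$, we may therefore assume that $\tau$ is supported where $|\alpha|/3\leq|\beta|\leq3|\alpha|$, with $\alpha,\beta$ two of the vectors $\xi,\eta,\xi+\eta$. Any such pair is a linear coordinate system on $\R^4$, so Lemma \ref{lem:sep} applies. By Minkowski's inequality and \eqref{mikhlin},
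\[
\|\sigma\tau\|_\M\leq\int\|a_\omega(\alpha)b_\omega(\beta)\sigma\|_\M\,d\omega\lesssim\|\sigma\|_\M.\qedhere
\]
\end{proof}

\subsection{Boundedness of $T_1$ and $T_2$}
Both operators have a symbol of the form
\[
\sigma=\sum_{k\leq l}m_k(u)\,n_l(v).
\]
Here $n_l(v)=\varphi_{2,l}(\xi_2)\psi_{2,l}(\eta_1)$, while $m_k(u)$ is $\psi_{1,k}(\xi_1)\varphi_{1,k}(\eta_2)$ for $T_1$ and $\varphi_{1,k}(\xi_1)\psi_{1,k}(\eta_2)$ for $T_2$. The functions $m_k,n_k$ are supported in the annulus $2^{k-100}\leq|\cdot|\leq2^{k+2}$, and their derivatives of order $j\leq N$ are at most $2^{-jk}$. The annuli have bounded overlap. Thus $m=\sum_km_k$ and $n=\sum_ln_l$ are standard symbols on $\R^2$, and $|\partial_u^\mu\partial_v^\nu\sigma|\lesssim|u|^{-|\mu|}|v|^{-|\nu|}$ for $|\mu|+|\nu|\leq N$.

Let $\theta$ be smooth and homogeneous of degree zero on $\R^4\setminus\{0\}$, equal to $1$ for $|u|\leq2^{-200}|v|$ and to $0$ for $|u|\geq2^{-150}|v|$. On the support of $m_k(u)n_l(v)$ we have
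\[
2^{k-l-102}\leq|u|/|v|\leq2^{k-l+102}.
\]
So $\theta$ annihilates all products with $k>l$, and
\begin{equation}\label{split}
\sigma=m(u)\cdot\theta n(v)+(1-\theta)\sigma.
\end{equation}
The function $\theta n(v)$ is supported where $|v|\sim|(u,v)|$, and $(1-\theta)\sigma$ is supported where $2^{-200}\leq|u|/|v|\leq2^{102}$. Hence both are standard symbols on $\R^4$. Proposition \ref{prop} gives
\[
\|\sigma\|_\M\lesssim\|m(u)\|_\M+\|1\|_\M\lesssim1,
\]
where the last step is Theorem \ref{thm:one} and H\"older's inequality. This proves Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor}}
With the same $\theta$, write
\[
m_1(u)m_2(v)=m_1(u)\cdot\theta m_2(v)+m_2(v)\cdot(1-\theta)m_1(u).
\]
The functions $\theta m_2(v)$ and $(1-\theta)m_1(u)$ are standard symbols on $\R^4$. Theorem \ref{thm:one} applies to $m_1(u)$, and also to $m_2(v)$ after exchanging the coordinates of the plane. Proposition \ref{prop} finishes the proof.\qed

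\section{The one-parameter operator}\label{sec:one}

We now prove Theorem \ref{thm:one}. Convolution in the $i$-th variable is denoted by $*_i$. We write $M$ for the Hardy-Littlewood maximal operator on $\R^2$, and $M^{(2)}$ for the one acting in the second variable.

\subsection{Reduction to a single symbol}
We claim that it suffices to treat
\[
\kappa(\alpha,\beta)=\frac{\alpha^2}{\alpha^2+\beta^2}.
\]
Indeed, off the axes $m=m(\alpha,0)\kappa+m(0,\beta)(1-\kappa)+\rho$, where
\[
\rho=\big(m-m(\alpha,0)\big)\big(\kappa-\kappa(0,\beta)\big)-\big(m-m(0,\beta)\big)\big(\kappa-\kappa(\alpha,0)\big).
\]
Let $D=\alpha^i\beta^j\partial_\alpha^i\partial_\beta^j$ with $i+j\leq9$. Every standard symbol $\mu$ on $\R^2$ satisfies
\[
|D(\mu-\mu(\alpha,0))|\lesssim\min(1,|\beta/\alpha|),
\]
by the mean value theorem if $j=0$ and directly if $j\geq1$. The same holds with the variables exchanged, so the Leibniz rule gives $|D\rho|\lesssim\min(|\alpha/\beta|,|\beta/\alpha|)$. Therefore the functions $\rho_k(\alpha,\beta)=2^{|k|}\vartheta(\beta/\alpha)\rho(\alpha,2^k\beta)$ meet the requirements of Lemma \ref{lem:sep} uniformly in $k$, and
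\[
\rho(\alpha,\beta)=\sum_{k\in\Z}2^{-|k|}\rho_k(\alpha,2^{-k}\beta).
\]
As $[\,\cdot\,]$ is dilation invariant, that lemma and \eqref{mikhlin} give $\|\rho(u)\|_\M\lesssim1$. Another use of \eqref{mikhlin} yields $\|m(u)\|_\M\lesssim1+\|\kappa(u)\|_\M$, as claimed.

Let $\gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ be the heat kernel. For $0<t_0<t_1<\infty$ define
\[
B(F,G)=-2\int_{t_0}^{t_1}(\gamma_{2t}''*_1F)\,(\gamma_{2t}*_2G)\,dt.
\]
Its symbol is $\kappa(u)(e^{-8\pi^2t_0|u|^2}-e^{-8\pi^2t_1|u|^2})$. By Fatou's lemma it is enough to bound $B$ uniformly in $t_0,t_1$. All constants below are independent of these two numbers.

\subsection{A heat flow estimate}

\begin{lemma}\label{lem:heat}
If $1<q<2$ and $1/q+1/q'=1$, then
\[
\Big|\int_{\R^2}B(F,G)\,\overline{H}\Big|\lesssim\|F\|_{q'}\|G\|_{2q}\|H\|_{2q}.
\]
\end{lemma}

\begin{proof}
The integral is sesquilinear in $(G,H)$, and it is continuous in the three norms for fixed $t_0,t_1$. By polarization and density we may assume that $H=G$, that $F,G\in C_c^\infty(\R^2)$, and that $\|F\|_{q'}=\|G\|_{2q}=1$.

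For $a,b\in\R$ and $s,t>0$, let $\E_x$ denote integration against $\gamma_s(a-x)\,dx$ and $\E_y$ integration against $\gamma_t(b-y)\,dy$, and likewise for $x'$ and $y'$. Define
\[
A(y,y')=\E_x\overline{G(x,y)}G(x,y'),\qquad U=\|A\|=\big(\E_y\E_{y'}|A(y,y')|^2\big)^{1/2}.
\]
The Hilbert norm $\|\cdot\|$ depends only on $(b,t)$, whereas $A$ depends only on $(a,s)$ and solves $\partial_sA=\partial_a^2A$. Since $A$ is continuous in $(y,y')$ and does not vanish identically on $y=y'$, the function $U(a,s,b,t)$ is positive and smooth. Differentiation and Cauchy-Schwarz give
\begin{align*}
(\partial_a^2-\partial_s)U^q&=qU^{q-2}\|\partial_aA\|^2-q(2-q)U^{q-4}\big(\operatorname{Re}\langle A,\partial_aA\rangle\big)^2\\
&\geq q(q-1)U^{q-2}\|\partial_aA\|^2.
\end{align*}
The expression
\[
U^2=\E_x\E_{x'}\E_y\E_{y'}\,\overline{G(x,y)}\,G(x,y')\,G(x',y)\,\overline{G(x',y')}
\]
is unchanged if we transpose $G$ and exchange $(a,s)$ with $(b,t)$. So the same computation shows $(\partial_b^2-\partial_t)U^q\geq0$. From now on set $s=t$. Adding the two inequalities, we obtain
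\begin{equation}\label{sub}
(\partial_a^2+\partial_b^2-\partial_t)U^q\geq q(q-1)U^{q-2}\|\partial_aA\|^2.
\end{equation}

By Cauchy-Schwarz, $U\leq\E_x\E_y|G(x,y)|^2$. Thus $U\leq M(|G|^2)(a,b)$ and $\int U^q\,da\,db\leq1$ for each $t$. Take $\chi\in C_c^\infty(\R^2)$ with $0\leq\chi\leq\chi(0)=1$, multiply \eqref{sub} by $\chi(a/R,b/R)$, and integrate over $\R^2\times[t_0,t_1]$. After integration by parts the left side is at most $1+O(t_1R^{-2})$. Letting $R\to\infty$ shows that
\[
I(a,b)=\int_{t_0}^{t_1}U^{q-2}\|\partial_aA\|^2\,dt\qquad\text{satisfies}\qquad\|I\|_1\lesssim1.
\]

Consider the two square functions
\[
g(a,b)=\Big(\int_{t_0}^{t_1}\|\partial_aA\|^2dt\Big)^{1/2},\qquad
h(a,b)=\Big(\int_{t_0}^{t_1}\E_y|(\gamma_t'*_1F)(a,y)|^2dt\Big)^{1/2}.
\]
We have $g\leq M(|G|^2)^{1-q/2}I^{1/2}$, so H\"older's inequality and the maximal theorem give
\[
\|g\|_q\leq\|M(|G|^2)\|_q^{1-q/2}\,\|I\|_1^{1/2}\lesssim1.
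\]
For $h$ we use the Littlewood-Paley inequality $\|(\int_0^\infty|\gamma_t'*f|^2dt)^{1/2}\|_{\L^p(\R)}\lesssim\|f\|_{\L^p(\R)}$, valid for $1<p<\infty$ \cite[Ch.~I, \S6]{St2}, on each horizontal line. For $w\geq0$ it gives
\[
\int_{\R^2}h^2w\leq\int_{\R^2}\Big(\int_0^\infty|\gamma_t'*_1F|^2dt\Big)M^{(2)}w\lesssim\|w\|_{(q'/2)'}.
\]
Since $q'>2$, this means $\|h\|_{q'}\lesssim1$.

Finally, the semigroup identities
\begin{align*}
-\gamma_{2t}''(x-x')&=\int_\R\gamma_t'(a-x)\gamma_t'(a-x')\,da,\\
\gamma_{2t}(y-y')&=\int_\R\gamma_t(b-y)\gamma_t(b-y')\,db
\end{align*}
show that
\[
\int_{\R^2}B(F,G)\,\overline G=2\int_{\R^2}\int_{t_0}^{t_1}\E_y\E_{y'}\big[(\gamma_t'*_1F)(a,y)\,\partial_aA(y,y')\big]\,dt\,da\,db.
\]
By Cauchy-Schwarz in $(y,y',t)$, its modulus is at most $2\int hg\leq2\|h\|_{q'}\|g\|_q\lesssim1$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:one}}
Let $\mathcal R$ be the set of points $(1/p_1,1/p_2)\in(0,1]^2$ for which $B$ maps $\L^{p_1}\times\L^{p_2}$ to $\L^{r,\infty}$ uniformly in $t_0,t_1$, where $1/r=1/p_1+1/p_2$. Write $F^\top(x,y)=F(y,x)$. The heat equation gives
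\[
B(F,G)+B(G^\top,F^\top)^\top=(\gamma_{2t_0}*_1F)(\gamma_{2t_0}*_2G)-(\gamma_{2t_1}*_1F)(\gamma_{2t_1}*_2G).
\]
By the inequalities of H\"older and Young, $\mathcal R$ is therefore symmetric. Let $1<q<2$. Lemma \ref{lem:heat} shows that $\mathcal R$ contains $(\frac1{q'},\frac1{2q})$, and hence $(\frac1{2q},\frac1{q'})$. Following \cite{Ber}, we check that it also contains $(1,\frac1{q'})$.

By dilation and homogeneity, it suffices to prove $|\{|B(F,G)|>1\}|\lesssim1$ when $\|F\|_1=\|G\|_{q'}=1$. For almost every $y$, let $\mathcal J_y$ be the family of maximal dyadic intervals on which $|F(\cdot,y)|$ has average greater than $1$. The Calder\'on-Zygmund decomposition
\[
F(x,y)=F_0(x,y)+\sum_{J\in\mathcal J_y}f_{J,y}(x)
\]
is measurable in $(x,y)$ and satisfies
\[
\|F_0\|_\infty\leq2,\qquad\|F_0\|_1\leq1,\qquad\int_\R\sum_{J\in\mathcal J_y}|J|\,dy\leq1.
\]
Each $f_{J,y}$ is supported in $J$, has mean zero, and has $\L^1$ norm at most $4|J|$. Since $\|F_0\|_{2q}\leq2$, the bound at $(\frac1{2q},\frac1{q'})$ gives $|\{|B(F_0,G)|>1/2\}|\lesssim1$.

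The set of $(x,y)$ such that $x\in2J$ for some $J\in\mathcal J_y$ has measure at most $2$. By scaling, $\int_0^\infty|\gamma_{2t}'''(x)|\,dt=Cx^{-2}$. Outside that set, the cancellation of $f_{J,y}$ thus yields
\[
|B(F-F_0,G)|\lesssim W\cdot M^{(2)}G,\qquad W(x,y)=\sum_{J\in\mathcal J_y}\frac{|J|^2}{|x-c_J|^2}\mathbf 1_{\R\setminus2J}(x),
\]
where $c_J$ is the center of $J$. As $\|W\|_1\lesssim1$, H\"older's inequality gives $\|W\cdot M^{(2)}G\|_r\lesssim1$ for $1/r=1+1/q'$. Chebyshev's inequality completes the weak estimate.

We have shown that $\mathcal R$ contains the four points
\[
\Big(\frac1{q'},\frac1{2q}\Big),\qquad\Big(\frac1{2q},\frac1{q'}\Big),\qquad\Big(1,\frac1{q'}\Big),\qquad\Big(\frac1{q'},1\Big).
\]
The bilinear Marcinkiewicz interpolation theorem \cite[\S7.2]{Gra} turns such weak bounds at finitely many points into bounds $\L^{p_1}\times\L^{p_2}\to\L^r$ at every interior point of their convex hull. The resulting constants depend only on the exponents and the weak bounds. As $q\to1$, the four points tend to $(0,\frac12)$, $(\frac12,0)$, $(1,0)$, $(0,1)$. The interiors of the convex hulls therefore cover the region
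\[
1<p_1,p_2<\infty,\qquad\frac12<\frac1{p_1}+\frac1{p_2}<1,
\]
which is the range of Theorem \ref{thm:one}.\qed

\end{document}
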